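\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{Classical restrictions of all uniform matrix product states\\ are quasi-locally Gibbsian in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that measuring a translation-invariant matrix product state on the infinite chain, site by site, always gives a distribution whose conditional mutual information (CMI) decays exponentially, and which is therefore quasi-locally Gibbsian. Aragon\'es-Soria, \AA berg, Park and Kastoryano proved this for injective states that satisfy a purity condition. We remove both hypotheses, allow noisy measurements and locally purified mixed states, and bound the decay length explicitly. In particular, the conditional block entropies of every stationary finite hidden Markov process converge exponentially fast to the entropy rate. For finite injective chains with boundary vectors we find a necessary and sufficient condition for the decay of the classical CMI. It is strictly weaker than purity, but agrees with purity for almost all boundary vectors. This settles a question left open in that work. The proofs rest on a fractional moment of the exterior square of the measurement maps.
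\end{abstract}

\section{Introduction}

Measuring every spin of a matrix product state (MPS) in a fixed basis produces a probability distribution, called the classical restriction of the state. Although the state has a local description, this distribution need not be local in the sense of statistical mechanics, since conditioning on the outcomes in a region $B$ can correlate the regions $A$ and $C$ on its two sides. The effect is measured by the conditional mutual information (CMI) $I(A:C|B)$. When the CMI decays exponentially in $|B|$, the distribution is exponentially well approximated by Gibbs distributions of local Hamiltonians, and is called quasi-locally Gibbsian.

Aragon\'es-Soria, \AA berg, Park and Kastoryano \cite{AAPK} proved such decay for injective MPSs whose matrices satisfy the \emph{purity condition} of the theory of quantum trajectories \cite{MK,BFPP}. They bound the classical CMI by the entanglement left between $A$ and $C$ after $B$ is measured. Since they also show that purity is essentially necessary for this entanglement to decay, that route goes no further. They asked whether purity is necessary for the decay of the classical CMI, or whether some weaker condition is both necessary and sufficient.

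Here we answer this question. Our first result is that on the infinite chain \emph{no condition is needed}. The classical CMI decays exponentially for every translation-invariant MPS, injective or not, and more generally for every process generated by a finite quantum memory. The decay length is bounded explicitly by the bond dimension and a conditioning constant, and the dependence on that constant is optimal.

Our second result concerns the finite injective chains of Ref.~\cite{AAPK}, where the right boundary vector acts as a postselection. There the CMI, maximized over the lengths of $A$ and $C$, either decays exponentially or stays bounded away from zero. A condition that we call \emph{visible purity} decides which. It can hold when purity fails, but then only for a set of boundary vectors of measure zero. Even when it fails, the boundary adds only a constant to the error of the Gibbs approximation.

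Earlier exponential bounds all carry a structural hypothesis. Chen, Kato and Brand\~ao \cite{CKB} treated measured matrix product density operators under strict positivity. Benoist, Pellegrini and Szczepanek \cite{BPS} dropped purity for irreducible measurements with one Kraus operator per outcome, and proved that trajectories approach the so-called dark subspaces exponentially fast. This is the closest precursor of our first result for injective MPSs. For classical hidden Markov models, exponential bounds are known under positivity \cite{Birch} (see also \cite{Gop}), under path-mergeability \cite{Travers}, and when a single observation distinguishes any two distributions of the hidden state \cite{GMR}. Without hypotheses, predictions were known to merge \cite{BD}, at an inverse polynomial rate \cite{SKLV}. Travers \cite{Travers} noted the lack of a convergence rate for the entropy approximations of all finite hidden Markov models, and we are not aware of an earlier exponential one.

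The first result is special to classical outputs. The \emph{quantum} CMI can decay algebraically after a depth-two circuit of local channels \cite{NL}, or after a short local dissipative evolution \cite{NZH}. Newsom and Levin \cite{NL} asked whether classical circuits can also destroy exponential decay. Our theorem excludes this for spatially periodic circuits in one dimension.

We borrow two tools from Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP}, which also underlie Ref.~\cite{AAPK}: the martingale of normalized measurement operators, and the submultiplicativity of exterior powers. The new step is to take the exterior square not of the MPS matrices, but of the measurement maps restricted to the observables that later outcomes can reveal. On that space the martingale always drives the maps towards rank one, and a square root of the exterior norm turns this convergence into an exponential rate. Exterior squares of minimal linear representations were recently used by B\'eal et al.\ \cite{Sofic} to study when a hidden Markov process is exactly Markov of finite order.

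Section~\ref{s:notation} fixes the notation. Section~\ref{s:cmi} relates the CMI to $2\times2$ minors, and Section~\ref{s:gibbs} relates it to Gibbs distributions. Section~\ref{s:main} contains the main theorem and the proof of its unconditional part. Consequences and examples follow in Section~\ref{s:discussion}, and open problems in Section~\ref{s:outlook}. The remaining proofs are in the appendices.

\section{Notation}\label{s:notation}

An \emph{instrument} is a family $\{T_x\}_{x=0}^{d-1}$ of completely positive maps on $D\times D$ matrices whose sum $\bE=\sum_xT_x$, the transfer operator, preserves the trace. A normalized MPS measured in its local basis corresponds to
\begin{equation}\label{e:mps}
T_x(\chi)=A_x\chi A_x^\dagger,\qquad \sum_xA_x^\dagger A_x=\one .
\end{equation}
Allowing several Kraus operators per outcome covers general on-site measurements, on-site noise, and locally purified mixed states.

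For a word $w=x_1\cdots x_N$ we write $|w|=N$, $T_w=T_{x_N}\circ\cdots\circ T_{x_1}$ and $A_w=A_{x_N}\cdots A_{x_1}$. The maps act on the real space $\sH$ of Hermitian matrices, with inner product $\langle X,Y\rangle=\Tr XY$ and norm $\|\cdot\|_2$. Operator norms are denoted $\|\cdot\|$. Adjoints satisfy $T_{wv}^*=T_w^*T_v^*$. We put
\[
E_w=T_w^*(\one),\qquad e_w=\Tr E_w .
\]
Words with $e_w=0$ have $T_w=0$ and are omitted from all sums. We shall often use
\begin{equation}\label{e:basic}
\sum_{|w|=N}e_w=D,\qquad \sum_{|v|=m}E_{wv}=E_w,\qquad \|T_w^*\|\le e_w,\qquad e_{wv}\le e_we_v .
\end{equation}
The two identities express trace preservation. The first inequality holds because $\|T_w^*\|\le\sum_i\|B_i\|^2\le\sum_i\Tr B_i^\dagger B_i$ for Kraus operators $B_i$ of $T_w$. The second follows from $e_{wv}=\Tr[T_w(\one)E_v]$.

\paragraph{Classical restrictions.}
A \emph{boundary} consists of a density operator $L$ and an operator $R\ge0$ with $\|R\|=1$. On $n$ sites it defines
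\begin{equation}\label{e:p}
p(w)=\frac{\Tr[R\,T_w(L)]}{K_n^2},\qquad K_n^2=\Tr[R\,\bE^n(L)]\le1,
\end{equation}
provided $K_n\neq0$. The classical restrictions of Ref.~\cite{AAPK} are the case (\ref{e:mps}) with $L=\ket L\bra L$ and $R=\ket R\bra R$.

We call $R=\one$ the \emph{free end}. Then $K_n=1$, and the distributions for different $n$ are consistent. If moreover $\bE(L)=L$, they are the marginals of the infinite translation-invariant chain.

The instrument is \emph{primitive} if there are $g\ge1$ and $\lambda>0$ such that
\begin{equation}\label{e:prim}
\bE^g(\chi)\ge\lambda\one\quad\text{for all density operators }\chi .
\end{equation}
Then $K_n^2\ge\lambda$ for all $n\ge g$ and all boundaries. For an MPS, primitivity is equivalent to injectivity, meaning that the products $A_w$ of some fixed length span all matrices \cite{Wielandt}.

The chain is split into consecutive nonempty regions $A,B,C$ of lengths $k,N,l$. For a fixed instrument and boundary we set
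\[
J(N)=\sup_{k,l\ge1}I_p(A:C|B).
\]
This is defined for all $N\geq1$ if the end is free, and for $N\ge g$ if the instrument is primitive. Logarithms are natural, and $S(\cdot\|\cdot)$ is the relative entropy.

\section{The conditional mutual information and $2\times2$ minors}\label{s:cmi}

Conditional independence of $A$ and $C$ means that each matrix $[p(awc)]_{a,c}$ has rank at most one. We measure the failure of this by minors. Put $L_a=T_a(L)$ and $R_c=T_c^*(R)$. For a linear map $\Phi$ on $\sH$, let $Q=Q_{k,l}(\Phi)$ be the matrix
\[
Q(a,c)=\Tr[R_c\Phi(L_a)],\qquad |a|=k,\quad |c|=l,
\]
and define
\[
\mu_{k,l}(\Phi)=\sum_{a,a',c,c'}\big|Q(a,c)Q(a',c')-Q(a,c')Q(a',c)\big|,\qquad
F_{k,l}(N)=\sum_{|w|=N}\mu_{k,l}(T_w)^{1/2}.
\]

\begin{lemma}\label{l:minors}
With $n=k+N+l$,
\[
\frac1{32}\left(\frac{F_{k,l}(N)}{K_n^2}\right)^4\le I_p(A:C|B)\le D\,\frac{F_{k,l}(N)}{K_n^2}.
\]
\end{lemma}

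The proof is in Appendix~\ref{a:minors}.

Minors are matrix elements on the exterior square $\wedge^2\sH$, which carries the inner product $\langle X\wedge X',Y\wedge Y'\rangle=\langle X,Y\rangle\langle X',Y'\rangle-\langle X,Y'\rangle\langle X',Y\rangle$. The minor of $Q_{k,l}(T_w)$ with indices $a,a',c,c'$ is
\begin{equation}\label{e:wedge}
\big\langle L_a\wedge L_{a'},\,(\wedge^2T_w^*)(R_c\wedge R_{c'})\big\rangle .
\end{equation}
Only part of $\wedge^2\sH$ may contribute to these numbers. For a subspace $\cW\subseteq\wedge^2\sH$ with orthogonal projector $\Pi_\cW$, define
\[
\Theta_w=\Pi_\cW(\wedge^2T_w^*)\Pi_\cW,\qquad \Omega(N)=\sum_{|w|=N}\|\Theta_w\|^{1/2}.
\]
We call $\cW$ \emph{admissible} for the boundary if $\Theta_{wv}=\Theta_w\Theta_v$ for all words, and if replacing $\wedge^2T_w^*$ by $\Theta_w$ changes none of the minors (\ref{e:wedge}). For example, $\cW$ is admissible if it is invariant under all $\wedge^2T_x^*$ and contains all $R_c\wedge R_{c'}$.

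\begin{lemma}\label{l:omega}
If $\cW$ is admissible, then $\|\Theta_w\|^{1/2}\le e_w$ and $\Omega(N+M)\le\Omega(N)\Omega(M)$. Moreover, for all $N_0\ge1$,
\begin{equation}\label{e:omega}
\Omega(N)\le D\,\Omega(N_0)^{\lfloor N/N_0\rfloor},\qquad F_{k,l}(N)\le D\,\Omega(N),\qquad I_p(A:C|B)\le\frac{D^2}{K_n^2}\,\Omega(N).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\Theta_w\|\le\|T_w^*\|^2\le e_w^2$, so $\Omega(N)\le D$ for all $N$. Submultiplicativity follows from $\Theta_{wv}=\Theta_w\Theta_v$. Together these give the first bound in (\ref{e:omega}).

Since $L_a$ and $R_c$ are positive, $\sum_a\|L_a\|_2\le1$ and $\sum_c\|R_c\|_2\le\Tr\bE^{*l}(R)\le D$. With (\ref{e:wedge}) and $\|X\wedge X'\|\le\|X\|_2\|X'\|_2$, this gives $\mu_{k,l}(T_w)\le D^2\|\Theta_w\|$, and hence the second bound. The third follows from Lemma~\ref{l:minors}.
\end{proof}

Exponential decay is thus reduced to finding a single length $N_0$ with $\Omega(N_0)<1$.

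\section{From small CMI to local Gibbs distributions}\label{s:gibbs}

The next lemma is the Markov approximation of Ref.~\cite{AAPK}, with two additions. It allows $p$ to have zeros, and it tolerates a bounded reweighting, such as the one caused by a boundary vector.

\begin{lemma}\label{l:gibbs}
Let $p$ be a distribution on $n$ sites with $I_p(1,\dots,j-\ell-1:j\,|\,j-\ell,\dots,j-1)\le\xi$ for all $j$, and let $0<\delta\le1/2$. There is a Hamiltonian whose terms act on at most $\ell+1$ consecutive sites and take values in $[0,\log(d/\delta)]$, and whose Gibbs distribution $q$ satisfies
\[
S(p\|q)\le\epsilon:=n(\xi+2\delta).
\]
Every distribution $p'\le\Gamma p$ satisfies $S(p'\|q)\le\log\Gamma+\Gamma\big(\epsilon+\sqrt{\epsilon/2}\big)$.
\end{lemma}

\begin{proof}
Let $y_j$ denote the $\min(\ell,j-1)$ letters preceding $x_j$. Put $u_j=(1-\delta)p(x_j|y_j)+\delta/d$, where $p(\cdot|y_j)$ is taken uniform if $p(y_j)=0$. The Hamiltonian $-\sum_j\log u_j$ has Gibbs distribution $q=\prod_ju_j$, and
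\[
S(p\|q)\le\sum_j\left\langle\log\frac{p(x_j|x_1,\dots,x_{j-1})}{p(x_j|y_j)}\right\rangle_p-n\log(1-\delta)\le n\xi+2n\delta .
\]
The negative part of $\log(p/q)$ has $p$-average at most $\sum(q-p)_+$, which is at most $\sqrt{\epsilon/2}$ by Pinsker's inequality. Its positive part therefore has $p$-average at most $\epsilon+\sqrt{\epsilon/2}$. The last claim follows from $S(p'\|q)=\langle\log(p'/p)\rangle_{p'}+\langle\log(p/q)\rangle_{p'}$.
\end{proof}

\section{The Main Theorem}\label{s:main}

We first introduce the constants that control the decay length. Let
\[
V=\Span\{E_v: v\text{ a word}\},\qquad V_m=\Span\{E_v:|v|=m\}.
\]
The space $V$ consists of the virtual observables whose expectations are determined by the statistics of later outcomes. It is invariant under each $T_x^*$, since $T_x^*(E_v)=E_{xv}$. By (\ref{e:basic}) we have $V_m\subseteq V_{m+1}=\sum_xT_x^*(V_m)$, so the spaces $V_m$ grow strictly until they reach $V$. Fix $m\ge1$ with $V_m=V$. The choice $m=D^2$ is always possible. Let $\gamma$ be the largest number such that
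\begin{equation}\label{e:gamma}
\sum_{|v|=m}\frac{\langle E_v,Y\rangle^2}{e_v}\ge\gamma^2\|Y\|_2^2\quad\text{for all }Y\in V .
\end{equation}
Because the $E_v$ in this sum span $V$, \emph{every} instrument has $\gamma>0$. We set
\[
\ell_0=m\left\lceil 16D^4/\gamma^2\right\rceil .
\]

For chains with a boundary we need two conditions. The first is the hypothesis of Ref.~\cite{AAPK}.

\begin{definition}[Purity \cite{BFPP,AAPK}]
An MPS satisfies \emph{purity} if no orthogonal projector $\Pi$ of rank at least two obeys $\Pi E_v\Pi\propto\Pi$ for all words $v$.
\end{definition}

For injective MPSs, purity says that some limit of normalized products $A_w$ has rank one (Lemma~\ref{l:rankone}). The second condition asks only that some limit appear to have rank one when tested with the given boundary. Let $\mathcal S$ be the closure of the set of maps $T_w/e_w$ with $|w|\ge1$. It is compact by (\ref{e:basic}).

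\begin{definition}[Visible purity]
An instrument with a boundary satisfies \emph{visible purity} if there is $\Phi\in\mathcal S$ such that $Q_{k,l}(\Phi)$ has rank at most one for all $k,l\ge1$.
\end{definition}

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item[(i)] For every instrument with a free end, every $L$, and all consecutive regions $A,B,C$,
\[
I_p(A:C|B)\le2D^3\,2^{-|B|/\ell_0}.
\]
In particular, this holds for the classical restriction of every translation-invariant MPS on the infinite chain.
\item[(ii)] Consider a primitive instrument with any boundary. If visible purity holds, there are $c_1$ and $\kappa<1$ with $J(N)\le c_1\kappa^N$ for all $N\ge g$. If it fails, then $\inf_{N\ge g}J(N)>0$.
\item[(iii)] Consider an injective MPS. If purity holds, then visible purity holds for every boundary, and $c_1,\kappa$ can be chosen independent of the boundary. If purity fails, then visible purity fails for almost every pair of unit vectors $\ket L,\ket R$.
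\end{enumerate}
\end{thm}

The first half of (iii) recovers the bound of Ref.~\cite{AAPK} on the classical CMI. The second half is its converse: purity is necessary if the classical CMI is to decay for all boundary vectors. For particular boundary vectors it is not necessary, as Section~\ref{ss:aklt} shows.

Part (i) rests on the following proposition, proved in Section~\ref{ss:key}.

\begin{prop}\label{p:key}
For every instrument, the choice $\cW=\wedge^2V$ gives $\Omega(N_0)\le1/2$ for some $1\le N_0\le\ell_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a free end we have $R_c=E_c\in V$, so $\wedge^2V$ is admissible, and $K_n=1$. Lemma~\ref{l:omega} and Proposition~\ref{p:key} give
\[
I_p(A:C|B)\le D^2\,\Omega(N)\le D^3\,2^{-\lfloor N/N_0\rfloor}\le2D^3\,2^{-N/\ell_0},
\]
which is (i).

Part (ii) is proved in Appendix~\ref{a:ii}. There we construct an admissible space for which $\Omega$ bounds $J$ from both sides, and show that a single word with small minors forces $\Omega$ to decay. Part (iii) is proved in Appendix~\ref{a:iii}. Its main ingredient is that a bilinear form of rank at least two is an irreducible polynomial.
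\end{proof}

\begin{corollary}\label{c:gibbs}
Take any instrument, any $L$ and any $\ell\geq1$, and put $\epsilon=3D^3n\,2^{-\ell/\ell_0}$. There is an $(\ell+1)$-local Hamiltonian on $n$ sites, with terms of size $O(\ell)$, whose Gibbs distribution $q$ has the following properties.
\begin{enumerate}
\item[(a)] The distribution $p$ with a free end satisfies $S(p\|q)\le\epsilon$.
\item[(b)] Let $p'$ be the marginal on the first $n$ sites of the chain with $n+t$ sites and right boundary $R$, where $t\ge0$. Then
\[
S(p'\|q)\le\log\Gamma+\Gamma\big(\epsilon+\sqrt{\epsilon/2}\big),\qquad \Gamma=\|\bE^{*t}(R)\|/K_{n+t}^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:gibbs} with $\xi=2D^32^{-\ell/\ell_0}$ and $2\delta=2^{-\ell/\ell_0}$. For (b), note that $p'(w)=\Tr[\bE^{*t}(R)T_w(L)]/K_{n+t}^2\le\Gamma p(w)$.
\end{proof}

For a primitive instrument and $n\geq g$ we have $\Gamma\le1/\lambda$, so on the whole chain the boundary costs only a constant. Furthermore, $\bE^{*t}(R)$ converges exponentially fast to a positive multiple of $\one$, so $\Gamma-1$ is exponentially small in $t$, uniformly in $n$. Hence every injective MPS, with any boundary vectors, has a classical restriction that is within relative entropy $\eta$ of an $O(\log(n/\eta))$-local Gibbs distribution, once $O(\log(1/\eta))$ sites at the right end are ignored.

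\subsection{Proof of Proposition~\ref{p:key}}\label{ss:key}

Consider the density operators $M_w=E_w/e_w$ and the numbers
\[
\beta_N=\frac1D\sum_{|w|=N}e_w\|M_w\|_2^2\in[0,1].
\]
By (\ref{e:basic}), $M_w$ is the average of the $M_{wv}$, $|v|=m$, with weights $e_{wv}/e_w$. This is the martingale property used in Ref.~\cite{BFPP}. Expanding the square gives
\begin{equation}\label{e:variance}
\sum_{|w|=N}\sum_{|v|=m}e_{wv}\|M_{wv}-M_w\|_2^2=D(\beta_{N+m}-\beta_N).
\end{equation}

Define a linear map $\Delta_w:V\to V$ by
\[
\Delta_w(Y)=T_w^*(Y)-\Tr[T_w^*(Y)]\,M_w .
\]
It differs from $T_w^*|_V$ by a map of rank at most one, so the second singular value of $T_w^*|_V$ is at most $\|\Delta_w\|$. The first singular value is at most $e_w$. The norm of an exterior square is the product of these two values (it is zero if $\dim V=1$). Thus
\begin{equation}\label{e:theta}
\|\Theta_w\|\le e_w\|\Delta_w\| .
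\end{equation}

On the spanning set of $V$ we have $\Delta_w(E_v)=e_{wv}(M_{wv}-M_w)$. Let $G$ be the operator $Y\mapsto\sum_{|v|=m}\langle E_v,Y\rangle E_v/e_v$ on $V$. By (\ref{e:gamma}), $G\ge\gamma^2$. Taking the trace over $V$ and using $e_{wv}\le e_we_v$, we obtain
\[
\gamma^2\|\Delta_w\|^2\le\Tr_V(\Delta_wG\Delta_w^*)=\sum_{|v|=m}\frac{e_{wv}^2}{e_v}\|M_{wv}-M_w\|_2^2\le e_w\sum_{|v|=m}e_{wv}\|M_{wv}-M_w\|_2^2 .
\]
Together with (\ref{e:variance}), this yields
\begin{equation}\label{e:delta}
\sum_{|w|=N}\frac{\|\Delta_w\|^2}{e_w}\le\frac D{\gamma^2}(\beta_{N+m}-\beta_N).
\end{equation}
By (\ref{e:theta}), H\"older's inequality and (\ref{e:delta}),
\[
\Omega(N)\le\sum_{|w|=N}e_w^{3/4}\left(\frac{\|\Delta_w\|^2}{e_w}\right)^{1/4}\le D\left(\frac{\beta_{N+m}-\beta_N}{\gamma^2}\right)^{1/4}.
\]

Let $j_0=\lceil16D^4/\gamma^2\rceil$. The increments $\beta_{N+m}-\beta_N$ at $N=m,2m,\dots,j_0m$ are nonnegative and sum to at most one. One of them is therefore at most $\gamma^2/(16D^4)$, and at that length $\Omega(N)\le1/2$. \qed

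\section{Discussion and examples}\label{s:discussion}

\subsection{Hidden Markov models and shallow circuits}

\begin{corollary}
For every stationary hidden Markov process $(X_j)$ with $D$ hidden states, finite alphabet and entropy rate $h$,
\[
0\le H(X_{N+1}|X_1,\dots,X_N)-h\le2D^3\,2^{-N/\ell_0}.
\]
\end{corollary}

\begin{proof}
Let $t^x_{ij}$ be the probability of moving from state $i$ to state $j$ while emitting $x$. The instrument $T_x(\chi)=\sum_{i,j}t^x_{ij}\bra i\chi\ket i\,\ket j\bra j$ with a free end generates the process. The difference in the statement is the limit of $I(X_{1-k},\dots,X_0:X_{N+1}|X_1,\dots,X_N)$ as $k\to\infty$, so Theorem~\ref{t:main}(i) applies.
\end{proof}

\begin{corollary}
On an infinite chain of finite-dimensional sites, let a finite-depth circuit of local stochastic maps or local quantum channels act on a product state, and then measure every site. Suppose that the input, the circuit and the measurement are spatially periodic. Then the CMI of the outcomes decays exponentially in the width of the buffer, whatever the strength of the gates.
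\end{corollary}

\begin{proof}
Group the sites into unit cells. Let $\mathcal G_j$ be the set of gates in the past light cone of the output cells with index at most $j$. There is a fixed $s$ such that $\mathcal G_j$ touches no cell beyond $j+s$. Take the cells $j+1,\dots,j+s$, after $\mathcal G_j$ has acted, as the virtual system. One step consists of adjoining cell $j+s+1$ in its input state, applying $\mathcal G_{j+1}\setminus\mathcal G_j$, and measuring cell $j+1$. This is the same instrument for every $j$, and the end is free. Theorem~\ref{t:main}(i) now covers regions made of whole cells. General regions follow, because enlarging $A$ or $C$, also at the expense of $B$, cannot decrease the CMI.
\end{proof}

The same holds in the two-sided geometry $C_1B_1AB_2C_2$ of Ref.~\cite{NL}, since the chain rule gives
\[
I(A:C_1C_2|B_1B_2)\le I(C_1:AB_2|B_1)+I(C_1B_1A:C_2|B_2).
\]

\subsection{Rate of decay}

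The decay rate is determined up to a factor of four by a growth rate of matrix products. Take $\Omega$ for the space $\cW$ of Lemma~\ref{l:minimal} below. By Fekete's lemma, $\omega=\lim_N\Omega(N)^{1/N}=\inf_N\Omega(N)^{1/N}$ exists.

\begin{prop}
For a free end, or for a primitive instrument with any boundary,
\[
\omega^4\le\liminf_{N\to\infty}J(N)^{1/N}\le\limsup_{N\to\infty}J(N)^{1/N}\le\omega .
\]
If $\omega=0$, then $J(N)=0$ for all large $N$.
\end{prop}

\begin{proof}
The inequalities follow from (\ref{e:twosided}). If $\omega=0$, the bound $\|\Theta_w^j\|^{1/2}\le\Omega(j|w|)$ shows that every $\Theta_w$ with $|w|\ge1$ is nilpotent. By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously triangularizable \cite{RR}. Hence $\Theta_w=0$ for $|w|\ge\dim\cW$.
\end{proof}

So there are only three possibilities. The sequence $J(N)$ is eventually zero, or lies between two decaying exponentials, or is bounded away from zero. The last case requires a postselecting boundary.

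\subsection{Examples}

\subsubsection{Two biased coins}

Let $A_\pm=\big[(\one\pm\theta\sigma_z)/2\big]^{1/2}$ with $0<\theta<1$, and take $L=\one/2$ and a free end. The outcomes are repeated tosses of one of two coins with opposite biases. Here one can take $m=1$, and then $\gamma=\theta$. If $p_0,p_1$ denote the laws of the two coins, then $\mu_{1,1}(T_w)=\theta^2p_0(w)p_1(w)$, so $F_{1,1}(N)=\theta(1-\theta^2)^{N/2}$. Lemma~\ref{l:minors} gives
\[
J(N)\ge\frac{\gamma^4}{32}(1-\gamma^2)^{2N}.
\]
The decay length is therefore at least of order $\gamma^{-2}$ as $\gamma\to0$. The power of $\gamma$ in $\ell_0$ is optimal, and no bound on the decay length in terms of $D$ and $d$ alone can exist.

\subsubsection{AKLT state}\label{ss:aklt}

The matrices $\sigma_x/\sqrt3$, $\sigma_y/\sqrt3$, $\sigma_z/\sqrt3$ define an injective MPS that violates purity \cite{AAPK}. With $\ket L=\ket0$ and $\ket R=\ket+$, every product $\sigma$ of Pauli matrices has $|\bra+\sigma\ket0|^2=1/2$. The classical restriction is then uniform and $J(N)=0$. Thus visible purity is strictly weaker than purity.

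With $\ket L=\ket R=\ket0$, the restriction $p'$ is uniform on the words with an even number of letters from $\{x,y\}$, and $K_n^2=[1+(-1/3)^n]/2$. Given $B$, the parity of $A$ determines that of $C$, so $J(N)\ge\log2$.

This second boundary also shows that the term $\log\Gamma$ in Corollary~\ref{c:gibbs} is sharp. Every $(\ell+1)$-local Gibbs distribution $q$ is a Markov chain of order $\ell$. In the notation of Lemma~\ref{l:gibbs}, it follows that $S(p'\|q)\ge\sum_jH_{p'}(x_j|y_j)-H(p')$. For fixed $\ell$, all windows of $\ell+1$ sites are uniform up to a relative error $O(3^{-n})$, while $H(p')=n\log3+\log K_n^2$. Hence $S(p'\|q)\ge\log(1/K_n^2)-o(1)$, and $1/K_n^2$ is the value of $\Gamma$ at $t=0$.

\section{Outlook}\label{s:outlook}

For translation-invariant chains, a finite memory is by itself enough to make the measurement record quasi-locally Gibbsian. Purity governs only the effect of the boundary.

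Several questions remain. We have not optimized the power of $D$ in $\ell_0$, and the exact decay rate is known only within a factor of four. Visible purity can be certified by a single word (Lemma~\ref{l:word}), but we give no algorithm that decides it. The question of Newsom and Levin is not settled here for higher dimensions or for aperiodic circuits. Finally, it would be interesting to know how much dephasing is needed to turn the algebraic quantum CMI of Refs.~\cite{NL,NZH} into an exponential one.

\appendix

\section{Proof of Lemma~\ref{l:minors}}\label{a:minors}

Fix $w$, and let $Z_w$ be the sum of the entries of the nonnegative matrix $Q=Q_{k,l}(T_w)$. Words with $Z_w=0$ contribute nothing, so assume $Z_w>0$. Then $r=Q/Z_w$ is the distribution of $(a,c)$ given $w$. Let $\pi=r_A\otimes r_C$ be the product of its marginals, and put $I_w=S(r\|\pi)$ and $\tau=\|r-\pi\|_1$. We have
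\begin{equation}\label{e:avg}
I_p(A:C|B)=\sum_w\frac{Z_w}{K_n^2}I_w,\qquad \sum_wZ_w=K_n^2 .
\end{equation}

Summing $r(a,c)r(a',c')-r(a,c')r(a',c)$ over $a',c'$ gives $r(a,c)-\pi(a,c)$. On the other hand, the minors of $\pi$ vanish and $\|r\otimes r-\pi\otimes\pi\|_1\le2\tau$. These two facts give
\begin{equation}\label{e:tau}
\tau\le\mu_{k,l}(T_w)/Z_w^2\le4\tau .
\end{equation}

\emph{Lower bound.} Pinsker's inequality $\tau\le\sqrt{2I_w}$ and (\ref{e:tau}) give $\mu_{k,l}(T_w)^{1/2}\le Z_w(32I_w)^{1/4}$. Sum over $w$, and use (\ref{e:avg}) and the concavity of the fourth root.

\emph{Upper bound.} Let $f=r/\pi$ on the support of $\pi$. Then $I_w=\langle\varphi(f)\rangle_\pi$, where $\varphi(s)=s\log s-s+1$. For $0\le s\le1$ we have $\varphi(s)\le(s-1)^2$. For $s\ge1$ we have $\varphi(s)=\int_0^{s-1}\log(1+u)\,du\le\int_0^{s-1}\sqrt u\,du$. In both cases $\varphi(s)\le|s-1|^{3/2}$. By the Cauchy--Schwarz inequality,
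\[
I_w\le\langle|f-1|\rangle_\pi^{1/2}\,\langle(f-1)^2\rangle_\pi^{1/2}\le\tau^{1/2}\langle f^2\rangle_\pi^{1/2}.
\]
Now $\langle f^2\rangle_\pi$ is the squared Frobenius norm of the matrix with entries $r(a,c)/\sqrt{r_A(a)r_C(c)}$. This matrix has operator norm at most one, again by Cauchy--Schwarz. Its rank is at most $\dim\sH=D^2$, because $Q(a,c)=\langle L_a,T_w^*(R_c)\rangle$. Hence $\langle f^2\rangle_\pi\le D^2$. With (\ref{e:tau}) we get $Z_wI_w\le D\,\mu_{k,l}(T_w)^{1/2}$, and (\ref{e:avg}) completes the proof. \qed

\section{Remaining parts of the proof of Theorem~\ref{t:main}}

\subsection{Proof of part (ii)}\label{a:ii}

We first discard every direction of $\wedge^2\sH$ that the minors cannot see. This is the usual minimization of a linear representation.

\begin{lemma}\label{l:minimal}
Every boundary has an admissible space $\cW$, and constants $k_0$ and $c_2$, such that for all words $w$
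\begin{equation}\label{e:equiv}
\|\Theta_w\|^{1/2}\le c_2\sum_{k,l\le k_0}\mu_{k,l}(T_w)^{1/2}.
\end{equation}
For a primitive instrument there is moreover $c_3>0$ such that, for $N\ge g$,
\begin{equation}\label{e:twosided}
c_3\,\Omega(N)^4\le J(N)\le\frac{D^2}{\lambda}\,\Omega(N).
\end{equation}
For any instrument with a free end, (\ref{e:twosided}) holds with $\lambda=g=1$.
\end{lemma}

\begin{proof}
Define
\[
\mathcal U=\Span\{L_a\wedge L_{a'}:|a|=|a'|\ge1\},\qquad \mathcal V=\Span\{R_c\wedge R_{c'}:|c|=|c'|\ge1\}.
\]
The space $\mathcal U$ is invariant under all $\wedge^2T_x$, and $\mathcal V$ under all $\wedge^2T_x^*$. Hence $\mathcal N=\mathcal V\cap\mathcal U^\perp$ is invariant under all $\wedge^2T_x^*$. Let $\cW$ be the orthogonal complement of $\mathcal N$ in $\mathcal V$. Then $\Theta_w$ represents the action of $\wedge^2T_w^*$ on the quotient $\mathcal V/\mathcal N$, so it is multiplicative. The minors are unchanged, because $\mathcal N$ is invariant and orthogonal to $\mathcal U$. Thus $\cW$ is admissible.

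Clearly $\Pi_\cW\mathcal V=\cW$. Also $\Pi_\cW\mathcal U=\cW$, since a vector of $\cW$ orthogonal to $\mathcal U$ lies in $\mathcal N$ and so vanishes. Choose $k_0$ such that words of length at most $k_0$ suffice to span $\mathcal U$ and $\mathcal V$. The maximum of $|\langle L_a\wedge L_{a'},\Theta(R_c\wedge R_{c'})\rangle|$ over these finitely many generators is then a norm on the operators $\Theta=\Pi_\cW\Theta\Pi_\cW$. Equivalence of norms gives (\ref{e:equiv}).

Summing (\ref{e:equiv}) over $w$, and using Lemma~\ref{l:minors} with $K_n\le1$, gives $\Omega(N)\le c_2k_0^2\,(32J(N))^{1/4}$. The upper bound in (\ref{e:twosided}) is contained in (\ref{e:omega}).
\end{proof}

Next we show that one good word suffices, even if it is very improbable.

\begin{lemma}\label{l:word}
Let the instrument be primitive and let $\cW$ be admissible. Suppose that some word $z$ has $e_z>0$ and $\|\Theta_z\|^{1/2}\le\theta e_z$ with $\theta<\lambda/D^2$. Then $\Omega(N)$ decays exponentially.
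\end{lemma}

\begin{proof}
Cut a word of length $N=j(g+|z|)$ into $j$ blocks of equal length, and call a block \emph{marked} if it ends in $z$. The weights $e_w/D$ are the distribution (\ref{e:p}) with $L=\one/D$ and a free end. Given the earlier blocks, the virtual system is in some state $\chi$, and the next block is marked with probability $\Tr[E_z\bE^g(\chi)]\ge\lambda e_z$. The words $u$ consisting of $i$ unmarked blocks therefore satisfy
\[
\sum_ue_u\le D(1-\lambda e_z)^i .
\]
In particular, words without a marked block contribute at most $D(1-\lambda e_z)^j$ to $\Omega(N)$.

A word whose first marked block is block $i+1$ has the form $uyzv$, with $u$ as above and $|y|=g$. For it, $\|\Theta_{uyzv}\|^{1/2}\le e_{uy}\,\theta e_z\,e_v$. Since $\sum_ye_{uy}=e_u$ and $\sum_ve_v=D$, we get
\[
\Omega(N)\le D(1-\lambda e_z)^j+\theta e_zD^2\sum_{i\ge0}(1-\lambda e_z)^i=D(1-\lambda e_z)^j+\frac{\theta D^2}{\lambda}.
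\]
This is less than one for large $j$, and Lemma~\ref{l:omega} applies.
\end{proof}

For the converse we use an element of $\mathcal S$ that serves all boundaries at once.

\begin{lemma}\label{l:universal}
There is $\Phi_*\in\mathcal S$, depending only on the instrument, with the following property. If $\Omega(N)\to0$ for a boundary and a space admissible for it, then $\mu_{k,l}(\Phi_*)=0$ for that boundary and all $k,l\geq1$.
\end{lemma}

\begin{proof}
Let $\nu_N$ be the law of $T_w/e_w$ when the word $w$ of length $N$ has probability $e_w/D$. Since $\mathcal S$ is compact, a subsequence converges weakly to a probability measure $\nu$ on $\mathcal S$. Fix $\Phi_*$ in the support of $\nu$. None of these choices involves the boundary.

The function $\mu_{k,l}^{1/2}$ is continuous, nonnegative and homogeneous of degree one. By (\ref{e:omega}),
\[
\int\mu_{k,l}^{1/2}\,d\nu_N=F_{k,l}(N)/D\le\Omega(N).
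\]
If $\Omega(N)\to0$, this function vanishes on the support of $\nu$.
\end{proof}

To prove (ii), take $\cW$ from Lemma~\ref{l:minimal}. Suppose that visible purity holds with $\Phi=\lim_jT_{w_j}/e_{w_j}$. Then $\mu_{k,l}(T_{w_j})^{1/2}/e_{w_j}\to\mu_{k,l}(\Phi)^{1/2}=0$ for all $k,l$. By (\ref{e:equiv}), $\|\Theta_{w_j}\|^{1/2}/e_{w_j}\to0$. Lemma~\ref{l:word} and (\ref{e:twosided}) now show that $\Omega$ and $J$ decay exponentially.

Conversely, suppose that $\inf_{N\ge g}J(N)=0$. By (\ref{e:twosided}) there is $N_0$ with $\Omega(N_0)<1$, so $\Omega(N)\to0$ by Lemma~\ref{l:omega}. By Lemma~\ref{l:universal}, visible purity holds with $\Phi=\Phi_*$. \qed

\subsection{Proof of part (iii)}\label{a:iii}

Let $\mathcal A$ be the closure of the set of matrices $A_w/\|A_w\|_2$ with $|w|\geq1$. Since $e_w=\|A_w\|_2^2$, the elements of $\mathcal S$ are exactly the maps $\chi\mapsto W\chi W^\dagger$ with $W\in\mathcal A$. If $W\in\mathcal A$, then every nonzero matrix $A_cWA_a$ is a multiple of an element of $\mathcal A$. Fix $k_1\ge1$ such that the products of length $k_1$ span all matrices.

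The following equivalence is known \cite[Proposition~A.1]{BFPP}. We include a short proof.

\begin{lemma}\label{l:rankone}
An injective MPS satisfies purity if and only if $\mathcal A$ contains a matrix of rank one.
\end{lemma}

\begin{proof}
The right side of (\ref{e:delta}) tends to zero along $N=m,2m,\dots$. Hence there are words $w_j$ with $\|\Delta_{w_j}\|/e_{w_j}\to0$. A limit point $W\in\mathcal A$ of $A_{w_j}/\|A_{w_j}\|_2$ then satisfies
\[
W^\dagger E_vW=\Tr(W^\dagger E_vW)\,W^\dagger W\quad\text{for all }v.
\]
So the projector $\Pi$ onto the range of $W$ obeys $\Pi E_v\Pi\propto\Pi$ for all $v$. Under purity, $W$ has rank one.

Conversely, let $W\in\mathcal A$ have rank one, and let $\Pi\ne0$ obey $\Pi E_v\Pi\propto\Pi$ for all $v$. Choose $a$ of length $k_1$ with $WA_a\Pi\ne0$. The matrix $\Pi A_a^\dagger W^\dagger WA_a\Pi$ has rank one. It is also a limit of multiples of matrices $\Pi E_{aw}\Pi$, and hence a multiple of $\Pi$. Thus $\Pi$ has rank one.
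\end{proof}

Suppose first that purity holds, and take $W\in\mathcal A$ of rank one. The map $\Phi(\chi)=W\chi W^\dagger$ has rank one on $\sH$, which gives visible purity for every boundary. The space $\cW=\wedge^2\sH$ is admissible for every boundary, and its $\Omega$ does not depend on the boundary. Since $\wedge^2\Phi^*=0$, a word $z$ with $T_z/e_z$ close to $\Phi$ satisfies the hypothesis of Lemma~\ref{l:word}. The bound $J(N)\le D^2\Omega(N)/\lambda$ then gives uniform constants.

Suppose now that purity fails, so that $D\geq2$. Write $\Phi_*(\chi)=W\chi W^\dagger$ with $W\in\mathcal A$. By Appendix~\ref{a:ii}, visible purity for a boundary implies $\Omega(N)\to0$, and hence $\mu_{k_1,k_1}(\Phi_*)=0$. It suffices to show that this equality fails for almost all $\ket L,\ket R$.

For $|a|=|c|=k_1$, put $B_{ca}=A_cWA_a$, and define the polynomial $f_{ca}(y,z)=y^{\mathsf T}B_{ca}z$ on $\mathbb C^D\times\mathbb C^D$. Choose $a,c$ with $B_{ca}\ne0$. By Lemma~\ref{l:rankone}, $B_{ca}$ has rank at least two. Therefore $f_{ca}$ is irreducible, because a bilinear form can only factor into a linear form in $y$ times a linear form in $z$.

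As $a'$ varies, the matrices $B_{ca'}$ span all matrices of the form $A_cWX$, a space of dimension at least $D\ge2$. So we can choose $a'$ with $B_{ca'}\notin\mathbb CB_{ca}$. In the same way we choose $c'$ with $B_{c'a}\notin\mathbb CB_{ca}$. The irreducible polynomial $f_{ca}$ divides neither $f_{ca'}$ nor $f_{c'a}$, so it does not divide their product. By Hilbert's Nullstellensatz, there is a point at which $f_{ca}=0$ and $f_{ca'}f_{c'a}\ne0$. Consequently
\[
|f_{ca}f_{c'a'}|^2-|f_{ca'}f_{c'a}|^2
\]
is a nonzero polynomial in the real and imaginary parts of $y$ and $z$. With $y^{\mathsf T}=\bra R$ and $z=\ket L$, it is a minor of $Q_{k_1,k_1}(\Phi_*)$. It is homogeneous in $y$ and in $z$ separately, so its zero set has measure zero on the product of the two unit spheres. \qed

\end{document}
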